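\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the commutator estimates for normal operators]
{A short proof of the commutator estimates for normal operators in factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following estimates of Ber, Borst and Sukochev for a
normal operator $a$ that is measurable with respect to a factor $\calM$.

In the finite case, some $\lambda_0\in\CC$ and some unitaries $u,w\in\calM$ satisfy
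$$w|[a,u]|w^*\geq\frac{\sqrt3}{2}\big(|a-\lambda_0\one|+u|a-\lambda_0\one|u^*\big).$$

In the infinite case, one scalar $\lambda_0$ admits, for each $\varepsilon>0$,
a self-adjoint unitary $u\in\calM$ with
$$|[a,u]|\geq(1-\varepsilon)\big(|a-\lambda_0\one|+u|a-\lambda_0\one|u\big).$$

The second estimate was previously obtained with a unitary conjugate of $|[a,u]|$
on the left. We also recover the optimality of $\frac{\sqrt3}{2}$ for
II$_1$-factors and the bounds on the optimal constant for I$_n$-factors.
\end{abstract}
\maketitle

\section{Introduction}

An element $a$ of a bimodule over an algebra defines the inner derivation
$\delta_a(x)=[a,x]=ax-xa$. Stampfli \cite{Sta} found that the norm of $\delta_a$ on
$B(H)$ is twice the distance from $a$ to the scalars. Zsid\'o \cite{Zsi} proved the
same formula for a von Neumann algebra $\calM$, with the center in place of the
scalars. Derivations from $\calM$ into its predual are also inner \cite{Haa}, and one
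may ask for their norms. Here the difficulty is the lower bound, which requires a
unitary $u$ for which $[a,u]$ is large.

For a self-adjoint measurable operator $a$ affiliated with a factor, Ber and Sukochev
\cite{BS} constructed a scalar $\lambda_0$ and unitaries $u$ with
$|[a,u]|\geq(1-\varepsilon)|a-\lambda_0\one|$. A version with two terms on the right
leads to a Stampfli formula in the predual for self-adjoint elements; see \cite{BHS}
and \cite[Section 1]{BBS}. Normal operators were treated by Ber, Borst and Sukochev
\cite{BBS}. To state their result, call $C>0$ \emph{admissible} for $\calM$ if for
every normal measurable operator $a$ there are $\lambda_0\in\CC$ and unitaries
$u,v,w\in\calM$ with
\begin{equation}\label{eq:main}
|[a,u]|\geq C\big(v|a-\lambda_0\one|v^*+w|a-\lambda_0\one|w^*\big).
\end{equation}
For $\calM=\CC$ every constant is admissible. The numbers $\Lambda_n$ and
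$\widetilde\Lambda_n$ below are recalled in Section \ref{sec:constants}.

\begin{theorem}[{\cite[Theorem 1.2]{BBS}}; see Theorems \ref{thm:finite} and
\ref{thm:infinite}]\label{thm:main}
Every factor $\calM$ has an admissible constant. More precisely:
\begin{enumerate}
\item in type I$_n$, $1<n<\infty$, a largest admissible constant $C_\calM$ exists, and
$\frac{\sqrt3}{2}\leq\Lambda_n\leq C_\calM\leq\frac12\widetilde\Lambda_n$;
\item in type II$_1$, the largest admissible constant is $C_\calM=\frac{\sqrt3}{2}$;
\item if $\calM$ is infinite, every $C\in(0,1)$ is admissible.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove Theorem \ref{thm:main}, in the finer forms given
in the abstract, by a simpler argument. We assume no separability or
$\sigma$-finiteness, and we use no result of \cite{BBS}, \cite{BHS} or \cite{BS}.

For finite factors we keep the geometric idea of \cite{BBS}, which is to cut the plane
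into six sectors by three concurrent halving lines. That idea occurs earlier, for
matchings of an even number of points, in Fekete and Meijer \cite{FM} and Dumitrescu,
Pach and T\'oth \cite[Lemma 2]{DPT}; for measures see also \cite{Sim}. Much of the
work in \cite{BBS} is caused by mass on the lines and at their common point. It is
handled there by separate constructions for $n$ even, $n$ odd and $n=\infty$. We
instead smooth the measure, a standard device for mass partitions, and pass to the
limit \emph{in the six pieces of the measure}. The limit pieces share out the boundary
mass in the right way. Hall's marriage theorem then settles type I$_n$ for all $n$ at
once. In type II$_1$ we need only six projections, and no measure isomorphism or
exhaustion argument.

For infinite factors we keep the choice of $\lambda_0$ from \cite{BBS}, and the idea
from \cite{BS} of exchanging a part of $a-\lambda_0\one$ with a much smaller part.
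Both papers need projections of prescribed size that commute with $a$, and the proof
in \cite{BBS} divides into three cases according to the spectrum. We first approximate
$a-\lambda_0\one$, with small \emph{relative} error, by an operator with countably many
values. (Step approximations of this kind are used for self-adjoint operators in
\cite[Section 4]{HPSX}.) Commutation is then automatic, and one greedy matching of
projections covers all spectra. This argument also removes the conjugating unitary
from \cite[Theorem 6.4]{BBS}.

\subsection{Structure and overview}
Section \ref{sec:prelim} lists the standard facts we need, and Section
\ref{sec:constants} recalls the constants. The decomposition of a planar measure is
proved in Section \ref{sec:technical} and applied to finite factors in Section
\ref{sec:finite}. Section \ref{sec:infinite} deals with infinite factors and is
independent of Sections \ref{sec:constants}--\ref{sec:finite}. Section
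\ref{sec:derivations} records the consequence for derivations. The Appendix contains
the extremal example and the value of $\Lambda_n$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\calM$ is a factor with unit $\one$ and unitary group $\calU(\calM)$. A
closed densely defined operator $x$ affiliated with $\calM$ is \emph{measurable} if
$\chi_{(R,\infty)}(|x|)$ is a finite projection for some $R$. These operators form an
ordered $*$-algebra $S(\calM)$, in which $0\leq x\leq y$ implies
$x^{1/2}\leq y^{1/2}$; see \cite[Chapter 2]{DPS}. We put $\Re x=\frac12(x+x^*)$. The
spectral measure of the normal operator $a$ is denoted by $e(\cdot)$. If $\calM$ is
finite, $\tau$ is its tracial state and $\|x\|_p=\tau(|x|^p)^{1/p}$.

A \emph{symmetry} is a self-adjoint unitary. For a symmetry $u$ we have
$|[a,u]|=|a-uau|$. A \emph{partition} of a projection is a countable family of
orthogonal projections with that sum. If projections $p_n,q_n$ together form a
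partition of $\one$, and $v_n^*v_n=p_n$, $v_nv_n^*=q_n$, then $\sum_n(v_n+v_n^*)$ is a
symmetry that exchanges each $p_n$ with $q_n$.

We use the comparison theory of projections in a factor \cite[Chapters 6 and 8]{KR}.
Any two projections are comparable, and $p\precsim q\precsim p$ implies $p\sim q$. An
orthogonal sum of two finite projections is finite. An infinite projection has a
partition into infinitely many projections equivalent to it. In a finite factor,
projections of equal trace are equivalent, and the partial isometry in a polar
decomposition extends to a unitary.

The next inequality is due to Akemann, Anderson and Pedersen
\cite[Proposition 2.1]{AAP} for bounded operators; see also \cite[Lemma 4.3]{FK} and
\cite[Proposition 2.1]{BBS}. We need only the finite case, where a known short
computation proves it.

\begin{lemma}\label{lem:real}
If $\calM$ is finite and $x\in S(\calM)$, then $\Re x\leq w|x|w^*$ for some
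$w\in\calU(\calM)$.
\end{lemma}
\begin{proof}
Write $x=v|x|$ with $v$ unitary, and put $y=\frac12(\one+v)|x|^{1/2}$. Then
$$yy^*-\Re x=\tfrac14(\one-v)|x|(\one-v)^*\geq0,$$
and $y^*y\leq|x|$ because $\|\one+v\|\leq2$. Write $y=w|y|$ with $w$ unitary. Then
$\Re x\leq yy^*=wy^*yw^*\leq w|x|w^*$.
\end{proof}

\section{The constants $\Lambda_n$ and $\widetilde\Lambda_n$}\label{sec:constants}

Let $1<n<\infty$ and $\Omega_n=\{1,\dots,n\}$. For a function $g:\Omega_n\to\CC$, a
permutation $T$ of $\Omega_n$ and a point $z\in\CC$, consider the inequality
\begin{equation}\label{eq:scalar}
|g-g\circ T|\geq C\big(|g-z|+|g\circ T-z|\big)\quad\text{on }\Omega_n.
\end{equation}
Let $\Lambda(g)$ be the supremum of the $C\in[0,1]$ for which \eqref{eq:scalar} holds
for some $T$ and $z$, and let $\Lambda_n=\inf_g\Lambda(g)$. For $1<n\leq\infty$ put
$$
\widetilde\Lambda_n=\frac{2\sqrt3}{\sqrt{3-6\beta_n}+3\beta_n},
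\qquad\text{where}\qquad
\beta_n=\begin{cases}
1/3&\text{if }n=3k\text{ or }n=\infty,\\
(k+1)/n&\text{if }n=3k+1\geq7,\\
k/n&\text{if }n=3k+2,\\
0&\text{if }n=4.
\end{cases}
$$
These are the constants of \cite[Section 3]{BBS}, as one sees by substituting
$\beta_n$. In particular $\widetilde\Lambda_2=\widetilde\Lambda_4=2$ and
$\widetilde\Lambda_{3k}=\widetilde\Lambda_\infty=\sqrt3$. Note that
$0\leq\beta_n<\frac12$, and that $n\beta_n$ and $n(1-\beta_n)/2$ are integers when
$n$ is finite.

\section{Technical result}\label{sec:technical}

Let $\TT$ be the unit circle, $\zeta=e^{\pi i/3}$ and $\omega=\zeta^2$. The set
$$W=\Big\{z\in\CC:\ \Re z\geq\tfrac{\sqrt3}{2}|z|\Big\}$$
is the closed sector $|\arg z|\leq\frac\pi6$. Given $z_0\in\CC$ and $\theta\in\TT$, we
call the six sets
$$W_j=z_0+\theta\zeta^jW,\qquad j\in\ZZ/6\ZZ,$$
the \emph{sectors of} $(z_0,\theta)$. They cover the plane, and $W_{j+3}$ is opposite
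to $W_j$.

\begin{theorem}\label{thm:sectors}
For every Borel probability measure $\mu$ on $\CC$ there are $z_0\in\CC$,
$\theta\in\TT$ and positive measures $\mu_j$, $j\in\ZZ/6\ZZ$, such that
$$\mu=\sum_j\mu_j,\qquad \mu_j(\CC\setminus W_j)=0,\qquad
\mu_j(\CC)=\mu_{j+3}(\CC),$$
where the $W_j$ are the sectors of $(z_0,\theta)$.
\end{theorem}

The $\mu_j$ need not be mutually singular, and this freedom is what makes the
statement stable under limits. We begin with the classical smooth case.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be a probability measure on $\CC$ with a strictly positive density. There is
a pair $(z_0,\theta)$ such that each of the three lines bounding its sectors halves
$\nu$. For this pair, $\nu(W_j)=\nu(W_{j+3})$ for all $j$.
\end{lemma}
\begin{proof}
The quantity $\nu\{z:\Re(\bar\theta z)\leq t\}$ is continuous in $(\theta,t)$ and
strictly increasing in $t$. It therefore equals $\frac12$ at a unique $t=m(\theta)$,
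the function $m$ is continuous on $\TT$, and $m(-\theta)=-m(\theta)$. Being continuous
and odd, $m(\theta)+m(\omega\theta)+m(\omega^2\theta)$ vanishes at some $\theta$.
Consider the three halving lines
$$\Re\big(\overline{\omega^k\theta}\,z\big)=m(\omega^k\theta),\qquad k=0,1,2.$$
The left sides add up to zero, and so do the right sides. Hence the intersection
point $z_0$ of the first two lines lies on the third. These lines bound the sectors of
$(z_0,\theta)$. Any three consecutive sectors form a half-plane of measure $\frac12$.
Comparing $W_j\cup W_{j+1}\cup W_{j+2}$ with $W_{j+1}\cup W_{j+2}\cup W_{j+3}$ gives
$\nu(W_j)=\nu(W_{j+3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sectors}]
Let $\nu_n$ be the convolution of $\mu$ with the centered isotropic Gaussian of
variance $1/n$. The sequence $(\nu_n)$ is tight and converges weakly to $\mu$, that
is, against bounded continuous functions. Apply Lemma \ref{lem:smooth} to $\nu_n$.
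This gives a pair $(z_n,\theta_n)$ with sectors $W_{n,j}$. Let $\nu_{n,j}$ be the
restriction of $\nu_n$ to $W_{n,j}$. Since lines are $\nu_n$-null,
\begin{equation}\label{eq:pieces}
\nu_n=\sum_j\nu_{n,j},\qquad \nu_{n,j}(\CC)=\nu_{n,j+3}(\CC).
\end{equation}

Choose $R$ so that the disc $|z|\leq R$ has $\nu_n$-measure greater than $\frac12$ for
all $n$. Every halving line meets this disc, so
$|\Re(\overline{\omega^k\theta_n}\,z_n)|\leq R$ for $k=0,1,2$. Thus $(z_n)$ is bounded.
The measures $\nu_{n,j}\leq\nu_n$ are tight. By Prokhorov's theorem
\cite[Section 5]{Bil} we may pass to a subsequence along which $z_n\to z_0$,
$\theta_n\to\theta$ and $\nu_{n,j}\to\mu_j$ weakly for each $j$. Both identities in
\eqref{eq:pieces} pass to the limit.

Finally, let $W_j$ be the sectors of $(z_0,\theta)$. A point outside the closed set
$W_j$ has an open neighborhood $V$ that misses $W_{n,j}$ for all large $n$. Then
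$\mu_j(V)\leq\liminf_n\nu_{n,j}(V)=0$. Hence $\mu_j(\CC\setminus W_j)=0$.
\end{proof}

\section{Commutator estimates in finite factors}\label{sec:finite}

We treat the types I$_n$ and II$_1$ in turn, and then bound the optimal constant. The
first proof uses Hall's theorem \cite{Hal}: a bipartite graph with $n$ vertices on each
side has a perfect matching if every set $K$ of left vertices has at least $|K|$
neighbors.

\begin{theorem}\label{thm:In}
Let $1<n<\infty$. For every $g:\Omega_n\to\CC$, inequality \eqref{eq:scalar} holds with
$C=\frac{\sqrt3}{2}$ for some $T$ and $z$. In particular
$\Lambda_n\geq\frac{\sqrt3}{2}$. If $C=\frac{\sqrt3}{2}$ or $0<C<\Lambda_n$, then for
every normal $n\times n$ matrix $a$ there are $z\in\CC$ and a unitary $u$ with
\begin{equation}\label{eq:In}
u|[a,u]|u^*\geq C\big(|a-z\one|+u|a-z\one|u^*\big).
\end{equation}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:sectors} to $\mu=\frac1n\sum_k\delta_{g(k)}$, the distribution
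of $g$. Join $k$ to $l$ if $g(k)\in W_j$ and $g(l)\in W_{j+3}$ for some $j$. Given
$K\subseteq\Omega_n$, let $J$ be the set of $j$ for which $W_j$ meets $g(K)$, and put
$U=\bigcup_{j\in J}W_{j+3}$. The set of neighbors of $K$ is $g^{-1}(U)$, and
$$\frac{|K|}{n}\leq\mu(g(K))\leq\sum_{j\in J}\mu_j(\CC)
=\sum_{j\in J}\mu_{j+3}(\CC)\leq\mu(U)=\frac{|g^{-1}(U)|}{n}.$$
So there is a permutation $T$ such that each $k$ is joined to $Tk$. For a given $k$,
this means that $\eta(g(k)-z_0)$ and $-\eta(g(Tk)-z_0)$ both lie in $W$ for some
$\eta\in\TT$. Therefore
$$|g(k)-g(Tk)|\geq\Re\big(\eta(g(k)-g(Tk))\big)
\geq\tfrac{\sqrt3}{2}\big(|g(k)-z_0|+|g(Tk)-z_0|\big).$$

For the last assertion, diagonalize $a$ as $\Diag(g)$ and choose $T$ and $z$ satisfying
\eqref{eq:scalar}. Let $u$ be the permutation matrix with
$u\Diag(h)u^*=\Diag(h\circ T)$ for all $h$. Then
$u|[a,u]|u^*=|a-uau^*|=\Diag(|g-g\circ T|)$, so \eqref{eq:In} is the same as
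\eqref{eq:scalar}.
\end{proof}

\begin{theorem}\label{thm:II1}
Let $\calM$ be a II$_1$-factor and let $a\in S(\calM)$ be normal. There are
$z_0\in\CC$, a symmetry $u\in\calM$ and $w\in\calU(\calM)$ with
$$w|[a,u]|w^*\geq\frac{\sqrt3}{2}\big(|a-z_0\one|+u|a-z_0\one|u\big).$$
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:sectors} to $\mu=\tau(e(\cdot))$. Let $\calA$ be a maximal
abelian $*$-subalgebra of $\calM$ containing the spectral projections of $a$. It has no
minimal projections, so its projections can be cut, within $\calA$, into pieces of
prescribed trace.

The six sectors generate a finite Boolean algebra of subsets of $\CC$. For each atom
$B$ of this algebra, cut $e(B)$ into six projections $p_{B,j}\in\calA$ with
$\tau(p_{B,j})=\mu_j(B)$. Note that $p_{B,j}=0$ unless $B\subseteq W_j$. The
projections $p_j=\sum_Bp_{B,j}$ thus form a partition of $\one$, commute with $a$, and
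satisfy
$$p_j\leq e(W_j),\qquad \tau(p_j)=\mu_j(\CC)=\tau(p_{j+3}).$$
Let $u$ be a symmetry exchanging $p_j$ and $p_{j+3}$ for all $j$. Put $b=a-z_0\one$
and $\xi=\sum_j\overline{\theta\zeta^j}\,p_j$. Then $\xi$ is unitary and
$u\xi u=-\xi$. Moreover $\Re(\xi b)\geq\frac{\sqrt3}{2}|b|$, by the definition of $W$
applied on each $p_j$. Consequently
$$x:=\xi(b-ubu)=\xi b+u(\xi b)u$$
satisfies $\Re x\geq\frac{\sqrt3}{2}(|b|+u|b|u)$ and $|x|=|b-ubu|=|[a,u]|$. Lemma
\ref{lem:real} completes the proof.
\end{proof}

\begin{theorem}\label{thm:finite}
Parts (1) and (2) of Theorem \ref{thm:main} hold.
\end{theorem}
\begin{proof}
Put $n=\infty$ if $\calM$ has type II$_1$. Let $C$ be admissible, and take the trace
in \eqref{eq:main} for the operator $a$ of Lemma \ref{lem:example}. We get
$$2C\|a-\lambda_0\one\|_1\leq\|[a,u]\|_1\leq\sqrt3
\leq\widetilde\Lambda_n\|a-\lambda_0\one\|_1,$$
so $C\leq\frac12\widetilde\Lambda_n$. In type II$_1$ this bound is $\frac{\sqrt3}{2}$,
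which is admissible by Theorem \ref{thm:II1} (conjugate the inequality there by
$w^*$). This proves (2).

In type I$_n$, Theorem \ref{thm:In} shows in the same way that every
$C\in(0,\Lambda_n)$ is admissible, and that $\Lambda_n\geq\frac{\sqrt3}{2}$. It remains
to see that the supremum $C_\calM$ of the admissible constants is admissible. Fix a
normal $a$, and let $\lambda_k,u_k,v_k,w_k$ satisfy \eqref{eq:main} with constants
$C_k\uparrow C_\calM$. Then $C_1\|a-\lambda_k\one\|\leq2\|a\|$, so $(\lambda_k)$ is
bounded. Since $\calU(\calM)$ is compact, we can pass to the limit in \eqref{eq:main}
along a subsequence.
\end{proof}

\section{Commutator estimates in infinite factors}\label{sec:infinite}

In this section $\calM$ is an infinite factor. Call a projection \emph{small} if it is
not equivalent to $\one$. Finite projections are small, and so are subprojections of
small projections. Furthermore,
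\begin{equation}\label{eq:small}
\text{a finite sum of orthogonal small projections is small.}
\end{equation}
Indeed, let $p,q$ be orthogonal and small, with $q\precsim p$. If $p$ is finite, so is
$p+q$. If $p$ is infinite, it contains two orthogonal copies of itself, so
$p+q\precsim p$.

We first prove a matching lemma in which no operator appears.

\begin{lemma}\label{lem:matching}
Let $(e_i)_{i\in I}$ be a partition of $\one$. For each $i$, let $J(i)\subseteq I$
satisfy $\sum_{j\in J(i)}e_j\sim\one$. Then there are pairs of equivalent projections
$p_n\sim q_n$, which together form a partition of $\one$, such that for each $n$ we
have $p_n\leq e_i$ and $q_n\leq e_j$ for some $i\in I$ and $j\in J(i)$.
\end{lemma}
\begin{proof}
We may refine the partition, assigning to each piece of $e_i$ the set of all pieces of
the $e_j$ with $j\in J(i)$. In this way we can arrange one of the following:
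\begin{itemize}
\item[(A)] every $e_i$ is small;
\item[(B)] every $J(i)$ contains infinitely many $j$ with $e_j\sim\one$.
\end{itemize}
Indeed, if $\one$ has a partition into small projections, then so does every
$e_i\sim\one$, and we obtain (A). If not, every $J(i)$ contains some $j$ with
$e_j\sim\one$. Cutting each such $e_j$ into infinitely many projections equivalent to
$\one$ gives (B).

Enumerate $I$ and treat its elements in order. At stage $i$ we shall choose finitely
many pairs that use up what is left of $e_i$. Let $p$ be $e_i$ minus its subprojections
chosen at earlier stages. List as $j_1,j_2,\dots$ the indices $j\in J(i)\setminus\{i\}$
for which no nonzero subprojection of $e_j$ has yet been chosen. Only finitely many
indices of $J(i)$ are left out. Hence in case (A) we have $\sum_ke_{j_k}\sim\one$ by
\eqref{eq:small}, and in case (B) we can order the list so that $e_{j_1}\sim\one$.

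For $k=1,2,\dots$ compare the part of $p$ not yet used with $e_{j_k}$. If it is
equivalent to a subprojection of $e_{j_k}$, pair it with that subprojection and end the
stage. Otherwise it contains a copy of $e_{j_k}$; pair this copy with $e_{j_k}$ and
continue. In case (B) the stage ends at $k=1$. In case (A) it also ends after finitely
many steps, since otherwise $\one\sim\sum_ke_{j_k}\precsim e_i$, while $e_i$ is small.

The chosen projections are orthogonal, and after stage $i$ they exhaust $e_i$. So they
form a partition of $\one$.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\calM$ be an infinite factor and let $a\in S(\calM)$ be normal. There is
$\lambda_0\in\CC$ with the following property. For every $\varepsilon\in(0,1)$, some
symmetry $u\in\calM$ satisfies
$$|[a,u]|\geq(1-\varepsilon)\big(|a-\lambda_0\one|+u|a-\lambda_0\one|u\big).$$
In particular, part (3) of Theorem \ref{thm:main} holds.
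\end{theorem}
\begin{proof}
\emph{The scalar.} There is a point $\lambda_0$ such that $e(V)\sim\one$ for all its
open neighborhoods $V$. To see this, choose a closed disc $D$ with $e(\CC\setminus D)$
finite. If no such point existed, finitely many open sets with small spectral
projections would cover $D$. Making them disjoint, we would contradict
\eqref{eq:small}. Replacing $a$ by $a-\lambda_0\one$, we assume $\lambda_0=0$.

\emph{The approximation.} Put $\delta=\varepsilon/5$. Let $(\alpha_i)$ enumerate the
complex numbers with rational real and imaginary parts. For $z\in\CC$ let $\varphi(z)$
be the first $\alpha_i$ with $|z-\alpha_i|\leq\delta|\alpha_i|$. Then $\varphi$ is a
Borel function and
$$(1-\delta)|\varphi(z)|\leq|z|\leq(1+\delta)|\varphi(z)|.$$
Put $b=\varphi(a)$ and $e_i=e(\varphi^{-1}(\alpha_i))$, so that $be_i=\alpha_ie_i$. By
functional calculus, $b\in S(\calM)$ and
\begin{equation}\label{eq:approx}
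|a|\leq(1+\delta)|b|,\qquad a=(\one+r)b\quad\text{for some }r\in\calM
\text{ with }\|r\|\leq\delta.
\end{equation}

\emph{The symmetry.} Let $J(i)$ be the set of $j$ with
$$\min(|\alpha_i|,|\alpha_j|)\leq\delta\max(|\alpha_i|,|\alpha_j|).$$
If $\alpha_i=0$, then $J(i)$ contains every index. Otherwise $\sum_{j\in J(i)}e_j$
dominates the spectral projection of $a$ for the disc
$|z|<\delta(1-\delta)|\alpha_i|$. In both cases this sum is equivalent to $\one$. Take
$p_n,q_n$ from Lemma \ref{lem:matching}, let $u$ be a symmetry exchanging each $p_n$
with $q_n$, and put $c=ubu$ and $h=|b|+|c|$.

\emph{The estimate.} On each of the projections $p_n,q_n$, the operators $b$ and $c$
act as scalars $s$ and $s'$ with $\min(|s|,|s'|)\leq\delta\max(|s|,|s'|)$. Hence
$$|s-s'|\geq\frac{1-\delta}{1+\delta}\big(|s|+|s'|\big)\geq(1-2\delta)\big(|s|+|s'|\big).$$
Let $x$ and $y$ act on that projection as $s/(|s|+|s'|)$ and $s'/(|s|+|s'|)$, or as $1$
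and $0$ if $s=s'=0$. Then $x,y$ are contractions in $\calM$, and
$$b=xh,\qquad c=yh,\qquad |x-y|\geq(1-2\delta)\one.$$
By \eqref{eq:approx},
$$a-uau=th,\qquad\text{where}\quad t=(x-y)+(rx-uruy)\in\calM.$$
The second bracket has norm at most $2\delta$. So $t$ is bounded below by $1-4\delta$,
that is, $t^*t\geq(1-4\delta)^2\one$. Therefore
$$|[a,u]|^2=ht^*th\geq(1-4\delta)^2h^2.$$
Taking square roots and using \eqref{eq:approx} again, we obtain
$$|[a,u]|\geq(1-4\delta)\big(|b|+u|b|u\big)
\geq\frac{1-4\delta}{1+\delta}\big(|a|+u|a|u\big)
\geq(1-\varepsilon)\big(|a|+u|a|u\big).\qedhere$$
\end{proof}

\begin{remark}
No constant $C>1$ is admissible. If $a$ is a projection other than $0$ and $\one$, the
left side of \eqref{eq:main} has norm $\|a-uau^*\|\leq1$. The right side has norm at
least $C(|\lambda_0|+|1-\lambda_0|)\geq C$.
\end{remark}

\section{Estimates for inner derivations}\label{sec:derivations}

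Let $\calM\neq\CC$ be a factor of type I$_n$ with $n<\infty$, or of type II$_1$, in
which case we put $n=\infty$. Identify its predual with $L_1(\calM,\tau)$, and let
$\|\delta_a\|$ be the norm of $\delta_a:\calM\to L_1(\calM,\tau)$. The norm estimates
of \cite[Section 7]{BBS} now follow as they do there.

\begin{theorem}
Every normal $a\in L_1(\calM,\tau)$ satisfies
$$2C_\calM\min_{z\in\CC}\|a-z\one\|_1\leq\|\delta_a\|\leq2\min_{z\in\CC}\|a-z\one\|_1,$$
where $2C_\calM\geq\sqrt3$. Some non-scalar normal $a\in\calM$ satisfies
$\|\delta_a\|\leq\widetilde\Lambda_n\min_z\|a-z\one\|_1$.
\end{theorem}
\begin{proof}
For the lower bound, take the trace in \eqref{eq:main}. The upper bound holds because
$\delta_a=\delta_{a-z\one}$. The unit ball of $\calM$ is the closed convex hull of
$\calU(\calM)$ by the Russo--Dye theorem \cite{RD}, so the operator of Lemma
\ref{lem:example} has the last property.
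\end{proof}

\appendix
\section{}

The example below, with spectrum in the vertices of an equilateral triangle, is that of
\cite{BBS} (except for $n=4$, where two vertices suffice). We verify its two properties
directly, without Birkhoff's theorem or a minimization.

\begin{lemma}\label{lem:example}
Let $\calM$ be a factor of type I$_n$, $1<n<\infty$, or of type II$_1$, in which case
put $n=\infty$. There is a normal $a\in\calM$ such that
$$\|[a,u]\|_1\leq\sqrt3\leq\widetilde\Lambda_n\|a-z\one\|_1
\qquad\text{for all }u\in\calU(\calM)\text{ and }z\in\CC.$$
\end{lemma}
\begin{proof}
Write $\beta=\beta_n$. Choose a partition $p_0,p_1,p_2$ of $\one$ with
$\tau(p_0)=\beta$ and $\tau(p_1)=\tau(p_2)=\frac{1-\beta}{2}$. Put
$a=p_0+\omega p_1+\omega^2p_2$. The blocks $p_jup_k$ are orthogonal in
$L_2(\calM,\tau)$, so
$$\|[a,u]\|_1^2\leq\|[a,u]\|_2^2
=\sum_{j,k}|\omega^j-\omega^k|^2\,\|p_jup_k\|_2^2\leq3\|u\|_2^2=3.$$
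Next put
$$\eta=\frac{-\beta+i\sqrt{1-2\beta}}{1-\beta}\in\TT,\qquad
\xi=p_0+\bar\eta p_1+\eta p_2.$$
Then $\xi$ is unitary and $\tau(\xi)=\beta+(1-\beta)\Re\eta=0$. Hence
$$\|a-z\one\|_1\geq|\tau(\xi a)|=\beta+(1-\beta)\Re(\bar\eta\omega)
=\frac{3\beta+\sqrt{3-6\beta}}{2}=\frac{\sqrt3}{\widetilde\Lambda_n}.\qedhere$$
\end{proof}

The value of $\Lambda_n$ is not needed for Theorem \ref{thm:main}, but it can also be
recovered quickly.

\begin{theorem}[{\cite[Theorem A.1]{BBS}}]
If $n=3$ or $5\leq n<\infty$, then $\Lambda_n=\frac{\sqrt3}{2}$.
\end{theorem}
\begin{proof}
The lower bound is part of Theorem \ref{thm:In}. For these $n$ there is a function
$g:\Omega_n\to\{1,\omega,\omega^2\}$ taking each value fewer than $n/2$ times. Fix $T$
and $z$, and put $d_j=|\omega^j-z|$. Then
$d_0+d_1+d_2\geq|\sum_j\bar\omega^j(\omega^j-z)|=3$. By symmetry assume that $d_0$ is
the smallest, so that $d_1,d_2>0$ and $d_1+d_2\geq2$. By counting, there is $k$ with
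$g(k)\neq1$ and $g(Tk)\neq1$. At this $k$, inequality \eqref{eq:scalar} forces $C=0$ if
$g(k)=g(Tk)$, and $C\leq\sqrt3/(d_1+d_2)\leq\frac{\sqrt3}{2}$ otherwise.
\end{proof}

\end{document}
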